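\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Prescribing Morse scalar curvatures:\\ a short proof of the pinching theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Malchiodi and Mayer proved that on an Einstein manifold of positive Yamabe class and dimension $n\geq5$ a suitably pinched generic Morse function is a conformal scalar curvature, provided it satisfies an index-counting condition or has two critical points with negative Laplacian. Their proof rests on two earlier papers, which classify the blowing-up subcritical solutions and establish their uniqueness, non-degeneracy and Morse index. We give a short proof of the full statement from classical tools. One leading-order expansion both locates these solutions and yields their Leray--Schauder degree.
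\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^n,g_0)$ be a closed connected Riemannian manifold and $K$ a smooth positive function on it. The conformal metric $u^{\frac4{n-2}}g_0$ has scalar curvature $K$ exactly when
\begin{equation}\label{eq:crit}
-\frac{4(n-1)}{n-2}\Delta u+R_{g_0}u=Ku^{\frac{n+2}{n-2}},\qquad u>0 .
\end{equation}
The exponent is critical for the Sobolev embedding, and Kazdan and Warner \cite{KW} found positive functions on the round sphere for which no solution exists. Sufficient conditions are usually stated for Morse functions with
\begin{equation}\label{eq:nd}
\{\nabla K=0\}\cap\{\Delta K=0\}=\emptyset .
\end{equation}
Let $x_1,\dots,x_l$ be the critical points of such a $K$ at which $\Delta K<0$, and $m_1,\dots,m_l$ their Morse indices. Bahri and Coron \cite{BC} solved \eqref{eq:crit} on $S^3$ when
\begin{equation}\label{eq:index}
\sum_{i=1}^l(-1)^{m_i}\neq(-1)^n ,
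\end{equation}
see also \cite{SZ}, and \cite{Li} for a counterpart on $S^4$. On spheres of higher dimension \eqref{eq:index} has been used for $K$ close to a constant, cf.\ \cite{CY}, \cite{CX}. Our subject is the main result of \cite{MM}, Theorem 1 there, in which closeness is measured by the explicit conditions
\begin{equation}\label{eq:P}\tag{$P_m$}
\frac{K_{\max}}{K_{\min}}\leq\Big(\frac{m+1}{m}\Big)^{\frac1{n-2}} .
\end{equation}

\begin{theorem}[Malchiodi--Mayer]\label{t:main}
Let $(M^n,g_0)$, $n\geq5$, be Einstein and of positive Yamabe class, and let $K>0$ be a Morse function satisfying \eqref{eq:nd}. Then \eqref{eq:crit} is solvable in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $(P_1)$ and \eqref{eq:index} hold;
\item $(P_2)$ holds and $l\geq2$.
\end{enumerate}
\end{theorem}

The proof in \cite{MM} lowers the exponent by $\tau>0$. If \eqref{eq:crit} has no solution, the subcritical solutions of bounded energy blow up as $\tau\to0$. By \cite{MM1} and \cite{MM2} there is exactly one of them for each non-empty subset of $\{x_1,\dots,x_l\}$, and it is non-degenerate of known Morse index. Pinching makes certain sublevels of the energy contractible, and counting the solutions in them gives a contradiction. Most of the work lies in \cite{MM1} and \cite{MM2}. It involves bubbles built from Green's functions in conformal normal coordinates, expansions to third order in the concentration scale, a finite-dimensional reduction, and the small eigenvalues of the Hessian. For later developments of this approach see \cite{AB}, \cite{ABE}, \cite{May}.

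We keep the outline of \cite{MM}, but use no result from \cite{MM}, \cite{MM1} or \cite{MM2}. Three observations shorten the argument.

First, all the small quantities attached to a sum of bubbles can be added up to one number $\omega$, and it is enough to expand the equation up to $o(\omega)$. At this precision the bubbles of the round sphere can be used on an Einstein manifold without correction. One induction then excludes towers and clusters of bubbles together.

Second, the count needs only the total degree of the solutions near each sum of bubbles. Our expansion remains valid along the segment joining the equation to an explicit model, so it also gives this degree. We never solve for a correction term, and need neither uniqueness nor non-degeneracy.

Third, the two gradient flows and the Poincar\'e--Hopf theorem in \cite{MM} can be replaced by the normalized inverse iteration. This is a compact map, so the map that deforms the sublevels is also the one whose fixed points are counted.

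\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item The comparison with sublevels for constant $K$ and the final count in Section \ref{s:ex} are ideas of \cite{MM}. The extraction of bubbles follows Struwe \cite{St}. The interactions $\e_{ij}$ and the testing of the equation against derivatives of bubbles are due to Bahri \cite{Ba}. Working down from the most concentrated bubble is an idea found in \cite{Ba2} and \cite{MM1}. Degrees of blowing-up solutions in low dimensions were computed in \cite{Li}. The monotonicity of the inverse iteration is well known, cf.\ \cite{HB}, \cite{Er}.
\item We also obtain the refined existence result of \cite{MM}, see Remark \ref{r:refined}. The min-max and non-existence results of that paper are not considered here.
\end{enumerate}
\end{remark}

Section \ref{s:prel} states the classical results we use and introduces the bubbles. In Section \ref{s:bub} we locate the blowing-up solutions and compute their degree. Theorem \ref{t:main} is proved in Section \ref{s:ex}. An appendix contains the proof of some elementary estimates on bubbles.

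\section{Preliminaries}\label{s:prel}

From now on $(M,g_0)$ is as in Theorem \ref{t:main}, and $K$ is a positive Morse function satisfying \eqref{eq:nd}. We omit the indices of sequences and pass to subsequences freely. We write $A\simeq B$ if $A/B$ stays between two positive constants.

\subsection{Variational structure}

Scale the metric so that $\mathrm{Ric}=(n-1)g_0$, and set
\[
\nu=\frac{n-2}2,\qquad p_0=\frac{n+2}{n-2},\qquad 2^*=\frac{2n}{n-2},\qquad 2_*=\frac{2n}{n+2},\qquad L=-\Delta+\nu(\nu+1).
\]
After multiplying $u$ by a constant, \eqref{eq:crit} becomes the case $\tau=0$ of
\begin{equation}\label{eq:sub}
Lu=Ku_+^p,\qquad p=p_0-\tau .
\end{equation}
We give $H=W^{1,2}(M)$ the scalar product $\langle u,v\rangle=\int uLv$. Then $\|L^{-1}h\|\leq C\|h\|_{2_*}$. The weak solutions of \eqref{eq:sub} are the zeros of
\[
F=\mathrm{Id}-G,\qquad G(u)=L^{-1}(Ku_+^p),
\]
and $G$ is compact for small $\tau>0$. Non-zero solutions are smooth and positive, also for $\tau=0$, by \cite{Tr} and the maximum principle. They satisfy $\|u\|\geq c>0$ by Sobolev's inequality.

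On $D=D^{1,2}(\R^n)$ we use the product $(h,h')=\int\nabla h\cdot\nabla h'$. The functions
\[
U(y)=\frac{(n(n-2))^{\nu/2}}{(1+|y|^2)^{\nu}},\qquad \psi_0=\nu U+y\cdot\nabla U,\qquad \psi_k=-\partial_kU\quad(1\leq k\leq n)
\]
are mutually orthogonal in $D$, and $-\Delta U=U^{p_0}$, $-\Delta\psi_k=p_0U^{p_0-1}\psi_k$. We shall use the following classical facts, none of which involves a variable curvature.

\begin{enumerate}[label=(\Alph*)]
\item\label{f:cgs} A non-zero, non-negative solution in $D$ of $-\Delta V=V^{p_0}$ has the form $\mu^\nu U(\mu(y-y_0))$, see \cite{CGS}.
\item\label{f:gap} If $h\in D$ is orthogonal to $U,\psi_0,\dots,\psi_n$, then $p_0\int U^{p_0-1}h^2\leq\frac n{n+4}(h,h)$. This expresses the spectrum of $S^n$ in stereographic coordinates, see \cite{BE}.
\item\label{f:conc} If a bounded sequence $h$ in $D$ does not tend to zero in $L^{2^*}$, then for suitable sequences $y_0$ and $\la$ a subsequence of $\la^{-\nu}h(y_0+\cdot/\la)$ has a non-zero weak limit, see \cite{So}, \cite{Ge}.
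\item\label{f:bvv} For $1<p<p_0$ every positive solution of $Lu=u^p$ on $M$ is constant, see Theorem 6.1 in \cite{BVV}.
\item\label{f:ind} A compact map from an open subset of a metric ANR into that ANR has a fixed point index, provided its fixed point set is compact. The index is additive and multiplicative. It is invariant under conjugation by homeomorphisms, and under compact homotopies whose fixed points stay in a compact subset of the domain. It equals $1$ for a constant map with value in the domain, and in a Banach space it is the Leray--Schauder degree of the identity minus the map, see \cite{Gr}.
\end{enumerate}
We apply \ref{f:ind} only to open subsets of $H$, of its unit sphere $X$, and of $X\times\R$.

\subsection{Bubbles and profiles}

Fix $r_0>0$ with $2r_0<\min\{1,\mathrm{inj}(M)\}$. Let $\varrho\leq2r_0$ be a smooth non-decreasing function with $\varrho(r)=r$ for $r\leq r_0$, constant for $r\geq2r_0$. For $a\in M$, $\la\geq1$ and $r=d(a,\cdot)$ define
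\[
\ph_{a,\la}=\bigg(\frac{\sqrt{n(n-2)}\,\la}{1+(4\la^2-1)\sin^2(\varrho(r)/2)}\bigg)^{\nu},\qquad Z^0=\la\partial_\la\ph_{a,\la},\qquad Z^k=\frac1\la\partial_{a^k}\ph_{a,\la},
\]
where $\partial_{a^1},\dots,\partial_{a^n}$ is an orthonormal basis at $a$. With $t=1+\la r$ we have
\[
\ph_{a,\la}\simeq\la^\nu t^{2-n}.
\]
Given several pairs $(a_i,\la_i)$, we write $\ph_i,Z_i^k,r_i,t_i$ accordingly, and
\[
\e_{ij}=(\la_i\la_j)^{-\nu}\big(\la_i^{-1}+\la_j^{-1}+d(a_i,a_j)\big)^{-2\nu}.
\]
Note that $\e_{ij}$ stays away from zero if and only if $\la_i\simeq\la_j$ and $\la_id(a_i,a_j)$ is bounded. The next lemma is proved in the Appendix.

\begin{lemma}\label{l:est}
The following hold uniformly in the parameters.
\begin{enumerate}[label=(\roman*)]
\item Every iterated derivative of $\ph=\ph_{a,\la}$ by $\la\partial_\la$ and $\la^{-1}\nabla_a$ is bounded in $H$. Moreover $|Z^k|\leq C\ph$, $|\nabla\ph|\leq C\la t^{-1}\ph$ and
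\[
L\ph=\ph^{p_0}+O(r\ph),\qquad LZ^k=p_0\ph^{p_0-1}Z^k+O(\ph).
\]
\item $\|\ph_i\|_{2_*}\leq C\la_i^{-5/4}$ and $\int r_i\ph_i\ph_j\leq C(\la_i\la_j)^{-5/4}$, where $i=j$ is allowed.
\item If $s\geq0$, $b>0$ and $s+(n-2)b<n$, then $\int t_i^s\ph_i^{2^*-b}\ph_j^b\leq C_{s,b}\,\e_{ij}^b$.
\end{enumerate}
\end{lemma}

Let $h$ be a bounded sequence in $H$, and $(a,\la)$ a sequence with $\la\to\infty$. Along a subsequence, $\la^{-\nu}h(\exp_a(y/\la))$ converges weakly in $W^{1,2}_{\rm loc}(\R^n)$ to an element of $D$, which we call the \emph{profile} of $h$ at $(a,\la)$. The profiles of $\ph_{a,\la}$ and $Z^k$ there are $U$ and $\psi_k$, with locally uniform convergence.

\begin{lemma}\label{l:prof}
\begin{enumerate}[label=(\roman*)]
\item If $h\rightharpoonup0$ in $H$ and $\|h\|_{2^*}\not\to0$, then $h$ has a non-zero profile.
\item Let $\la_1,\dots,\la_q\to\infty$ and $\e_{ij}\to0$ for $i\neq j$. Then $\ph_j$ and $Z_j^k$ have zero profile at $(a_i,\la_i)$ for $i\neq j$. If $h$ has the profiles $h_i$ at $(a_i,\la_i)$, then
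\[
\langle h,\ph_i\rangle\to(h_i,U),\qquad\langle h,Z_i^k\rangle\to(h_i,\psi_k),\qquad\sum_i(h_i,h_i)\leq\liminf\|h\|^2 .
\]
In particular the Gram matrix of all the $\ph_i,Z_i^k$ tends to a positive diagonal matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use a partition of unity and apply \ref{f:conc} in a chart. The scales obtained tend to infinity, because $h\to0$ in $L^2$. After rescaling, the change to normal coordinates converges to a linear isomorphism, so the limit remains non-zero.

In (ii), the first claim follows from $\int\ph_i^{p_0}\ph_j\leq C\e_{ij}$. The two limits follow by rescaling $\int hL\ph_i$ and $\int hLZ_i^k$ and using Lemma \ref{l:est} (i), (ii). Finally let $\eta_i\in C_c^\infty(\R^n)$ and $\tilde\eta_i=\la_i^\nu\eta_i(\la_i\exp_{a_i}^{-1}(\cdot))$. Since $|\tilde\eta_i|\leq C\ph_i$ and $|L\tilde\eta_i|\leq C\ph_i^{p_0}$, we have $\langle\tilde\eta_i,\tilde\eta_j\rangle\to\delta_{ij}(\eta_i,\eta_i)$. Also $\langle h,\tilde\eta_i\rangle\to(h_i,\eta_i)$. Expand $\|h-\sum\tilde\eta_i\|^2\geq0$, pass to the limit, and let $\eta_i\to h_i$ in $D$.
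\end{proof}

\section{Finite-energy bubbling}\label{s:bub}

In this section $\tau\searrow0$, and we write $f=\log K$.

\subsection{Balancing conditions}

We consider sequences $W=\sum_{i=1}^qw_i$, with $w_i=\alpha_i\ph_i$, $\alpha_i>0$ and $q$ fixed. All errors will be measured against
\[
\omega=\tau+\sum_i\Big(\frac1{\la_i^2}+\frac{|\nabla K(a_i)|}{\la_i}\Big)+\sum_{i\neq j}\e_{ij}.
\]

\begin{definition}
The sequence $W$ is \emph{admissible} if $\omega\to0$, each $\la_i^\tau$ is bounded, and
\[
\beta_i:=\log\big(\alpha_i^{p-1}K(a_i)\la_i^{-\nu\tau}\big)=O(\omega).
\]
\end{definition}

Let $W$ be admissible. Then $\alpha_i\simeq1$ and $\ph_i^\tau\simeq1$ on $M$. We write $Kw_i^{p-1}=\kappa_i\ph_i^{p_0-1}$, so that $\kappa_i\simeq1$ and
\begin{equation}\label{eq:logk}
\log\kappa_i=\beta_i+f-f(a_i)-\tau\log(\la_i^{-\nu}\ph_i).
\end{equation}
The right-hand side is $O(\omega t_i^2)$ by Taylor's formula. Therefore
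\begin{equation}\label{eq:k}
|\kappa_i-1|\leq C\min\{1,\omega t_i^2\}\leq C\sqrt\omega\,t_i ,
\end{equation}
while Lemma \ref{l:est} (i) gives
\begin{equation}\label{eq:one}
\begin{split}
Lw_i-Kw_i^p&=\alpha_i(1-\kappa_i)\ph_i^{p_0}+O(r_i\ph_i),\\
LZ_i^k-pKw_i^{p-1}Z_i^k&=(p_0-p\kappa_i)\ph_i^{p_0-1}Z_i^k+O(\ph_i).
\end{split}
\end{equation}

To handle the sum, fix $b=\frac{n-1}{n-2}$. Then $1<b<\min\{2_*,p\}$. At each point let $\mu_1\geq\mu_2$ be the two largest of the numbers $w_j$, with $\mu_2=0$ if $q=1$. Expanding the powers of $W$ around $\mu_1$, and separating the cases $w_i=\mu_1$ and $w_i\leq\mu_2$, we find
\begin{align*}
\Big|W^p-\sum_jw_j^p\Big|+|W^{p-1}-w_i^{p-1}|\,w_i&\leq C\mu_1^{p_0-1}\mu_2,\\
\Big|W^p-\sum_jw_j^p-pw_i^{p-1}\sum_{j\neq i}w_j\Big|\,w_i&\leq C(\mu_1^{p_0-1}\mu_2^2+\mu_1\mu_2^{p_0}),\\
\Big|W^{p-1}-\sum_jw_j^{p-1}\Big|&\leq C(\mu_1^{p_0-2}\mu_2+\mu_2^{p_0-1}).
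\end{align*}
Raised to the powers $2_*$, $1$ and $\frac n2$ respectively, the right-hand sides are at most $C\mu_1^{2^*-b}\mu_2^b$. By Lemma \ref{l:est} (iii) this function has integral $O(\omega^b)=o(\omega)$. Since $2_*<2$, we obtain
\begin{align}
\Big\|W^p-\sum_jw_j^p\Big\|_{2_*}+\big\|(W^{p-1}-w_i^{p-1})\ph_i\big\|_{2_*}&=o(\sqrt\omega),\label{eq:s1}\\
\int\Big|W^p-\sum_jw_j^p-pw_i^{p-1}\sum_{j\neq i}w_j\Big|\,\ph_i&=o(\omega),\label{eq:s2}\\
\Big\|W^{p-1}-\sum_jw_j^{p-1}\Big\|_{n/2}&=o(1).\label{eq:s3}
\end{align}

Let $\cT$ be the span of all the $Z_i^k$, and $\cN=\cT^\perp$. We split $\cN=\cN_-\oplus\cN_+$ orthogonally, where $\cN_-$ is spanned by the projections of $\ph_1,\dots,\ph_q$ to $\cN$. By Lemma \ref{l:prof} we have $\dim\cN_-=q$. Let $\cR$ be the reflection of $\cN$ that equals $\pm\mathrm{Id}$ on $\cN_\pm$.

\begin{lemma}\label{l:lin}
If $W$ is admissible, then $\|F(W)\|+\|F'(W)Z_i^k\|=o(\sqrt\omega)$. Moreover there is $c=c(n)>0$ such that eventually
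\[
\langle F'(W)v,\cR v\rangle\geq c\|v\|^2\quad\text{ for all }\quad v\in\cN .
\]
\end{lemma}

\begin{proof}
Both right-hand sides in \eqref{eq:one} are $O(\omega t_i^2\ph_i^{p_0}+\ph_i)$, and so have $L^{2_*}$-norm $O(\omega+\la_i^{-5/4})=o(\sqrt\omega)$. Together with \eqref{eq:s1} this proves the first claim.

The operator $F'(W)=\mathrm{Id}-L^{-1}(pKW^{p-1}\,\cdot\,)$ is symmetric and uniformly bounded. Thus for $v=v_-+v_+$ with $v_\pm\in\cN_\pm$,
\[
\langle F'(W)v,\cR v\rangle=\langle F'(W)v_+,v_+\rangle-\langle F'(W)v_-,v_-\rangle .
\]
The estimates just used also give $F'(W)\ph_i=(1-p_0)\ph_i+o(1)$. Hence $-\langle F'(W)v_-,v_-\rangle=(p_0-1+o(1))\|v_-\|^2$. Next take any sequence of unit vectors $v\in\cN_+$. By Lemma \ref{l:prof} its profiles $v_i$ are orthogonal to $U,\psi_0,\dots,\psi_n$. By \eqref{eq:s3}, Rellich's theorem and \ref{f:gap},
\[
p\int KW^{p-1}v^2\longrightarrow\sum_ip_0\int_{\R^n}U^{p_0-1}v_i^2\leq\frac n{n+4}\sum_i(v_i,v_i)\leq\frac n{n+4}.
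\]
So $\langle F'(W)v_+,v_+\rangle\geq(\frac4{n+4}-o(1))\|v_+\|^2$.
\end{proof}

The following proposition is the only expansion we need. Its hypothesis is an inequality, which will let us apply it along a homotopy as well as to solutions.

\begin{proposition}\label{p:bal}
Let $W$ be admissible. There is $\delta_0>0$, depending only on $M$, $K$ and a bound for $\|W\|$, with the following property. If $u=W+v$, where
\[
v\in\cN,\qquad\|v\|\leq\delta_0,\qquad\langle F(u),\cR v\rangle\leq0,
\]
then $\|v\|=o(\sqrt\omega)$ and
\begin{align}
\langle F(u),Z_i^0\rangle&=\alpha_i\Big(c_1\tau+c_2\frac{\Delta f(a_i)}{\la_i^2}\Big)+\sum_{j\neq i}e_{ij}^0+o(\omega),\label{eq:la}\\
\langle F(u),Z_i^k\rangle&=-\alpha_ic_3\frac{\partial_kf(a_i)}{\la_i}+\sum_{j\neq i}e_{ij}^k+o(\omega),\qquad 1\leq k\leq n.\label{eq:a}
\end{align}
Here $c_1,c_2,c_3>0$ depend only on $n$, and $e_{ij}^k=O(\e_{ij})$ for $0\leq k\leq n$. If $\la_j\leq\la_i$, then eventually $e_{ij}^0\geq c\,\e_{ij}$ for some $c>0$.
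\end{proposition}

\begin{proof}
\textbf{Step 1: removing $v$.} Let $N=(W+v)_+^p-W^p-pW^{p-1}v$. We have $|N|\leq CW^{p-2}v^2$ where $|v|\leq W/2$, and $|N|\leq C|v|^p$ elsewhere. Hence $|N|\leq C(W+|v|)^{p-b}|v|^b$ and $W|N|\leq C(W+|v|)^{p-1}v^2$. By H\"older's and Sobolev's inequalities,
\[
\|N\|_{2_*}\leq C\|v\|^b,\qquad\int W|N|\leq C\|v\|^2 .
\]
Now $F(u)=F(W)+F'(W)v-L^{-1}(KN)$. Pairing with $\cR v$ and using Lemma \ref{l:lin}, we get
\[
0\geq c\|v\|^2-o(\sqrt\omega)\|v\|-C\|v\|^{1+b}.
\]
For $\delta_0$ small this gives $\|v\|=o(\sqrt\omega)$. Pairing with $Z_i^k$, and using $|Z_i^k|\leq CW$, we then find
\[
\langle F(u)-F(W),Z_i^k\rangle=\langle v,F'(W)Z_i^k\rangle+O(\|v\|^2)=o(\omega).
\]

\noindent\textbf{Step 2: interactions.} By \eqref{eq:s2},
\[
\langle F(W),Z_i^k\rangle=\sum_j\langle F(w_j),Z_i^k\rangle+\sum_{j\neq i}e_{ij}^k+o(\omega),\qquad e_{ij}^k:=-p\alpha_j\int\kappa_i\ph_i^{p_0-1}Z_i^k\ph_j .
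\]
Lemma \ref{l:est} (iii) shows that $e_{ij}^k=O(\e_{ij})$. For $j\neq i$ we get from \eqref{eq:k}, \eqref{eq:one} and Lemma \ref{l:est} (ii), (iii) that
\[
|\langle F(w_j),Z_i^k\rangle|\leq C\int(\sqrt\omega\,t_j\ph_j^{p_0}+r_j\ph_j)\ph_i=o(\omega).
\]

Suppose $\la_j\leq\la_i$. Then $\la_i^{-\nu}\ph_j(a_i)\simeq\e_{ij}$, and $\e_{ij}\to0$ forces $\la_i(\la_j^{-1}+d(a_i,a_j))\to\infty$. Since $|\nabla\log\ph_j|\leq C(\la_j^{-1}+r_j)^{-1}$, it follows that $\ph_j/\ph_j(a_i)\to1$ uniformly on $\{t_i\leq R\}$ for each fixed $R$. The region $\{t_i>R\}$ contributes $O(\e_{ij}/R)$ to $e^0_{ij}$, because $\int t_i\ph_i^{p_0}\ph_j\leq C\e_{ij}$. Therefore
\[
\frac{e_{ij}^0}{\alpha_j\la_i^{-\nu}\ph_j(a_i)}\longrightarrow-p_0\int_{\R^n}U^{p_0-1}\psi_0=\nu\int_{\R^n}U^{p_0}>0 .
\]

\noindent\textbf{Step 3: one bubble.} It remains to compute $\langle F(w_i),Z_i^k\rangle$. In the variable $y=\la_i\exp_{a_i}^{-1}(x)$, formula \eqref{eq:logk} gives $\kappa_i-1=P(y)+o(\omega)$ locally uniformly, where
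\[
P(y)=\beta_i+\frac{\nabla f(a_i)\cdot y}{\la_i}+\frac{\nabla^2f(a_i)(y,y)}{2\la_i^2}-\tau\log U(y).
\]
Both $|\kappa_i-1|/\omega$ and $|P|/\omega$ are at most $C(1+|y|)^2$, which is integrable against $U^{2^*}$. So \eqref{eq:one}, Lemma \ref{l:est} (ii) and dominated convergence yield
\[
\langle F(w_i),Z_i^k\rangle=-\alpha_i\int_{\R^n}PU^{p_0}\psi_k+o(\omega).
\]
We have $2^*U^{p_0}\psi_0=\operatorname{div}(yU^{2^*})$, and $2^*U^{p_0}\psi_k=-\partial_kU^{2^*}$ for $k\geq1$. Integrating by parts and using radial symmetry, we obtain \eqref{eq:la} and \eqref{eq:a} with
\[
c_1=\frac{\nu}{2^*}\int_{\R^n}U^{2^*},\qquad c_2=\frac1{2^*n}\int_{\R^n}|y|^2U^{2^*},\qquad c_3=\frac1{2^*}\int_{\R^n}U^{2^*}.\qedhere
\]
\end{proof}

The condition $v\in\cN$ is arranged as usual. Let $W$ be admissible with all $\beta_i=0$. For $\xi=(s_i,z_i)_i\in\prod_i(\R\times T_{a_i}M)$ with $|\xi|\leq1$ put
\[
W_\xi=\sum_i\alpha_i\,\ph_{\exp_{a_i}(z_i/\la_i),\,e^{s_i}\la_i},
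\]
moving the orthonormal bases by radial parallel transport. For any sequence of such $\xi$, the sequence $W_\xi$ is again admissible, by Taylor's formula for $f$ at the new centres. We denote the associated objects by $\cT_\xi,\cN_\xi,\cR_\xi$. Thus $\cT_\xi$ is spanned by the components of $\partial_\xi W_\xi$.

By Lemmas \ref{l:est} (i) and \ref{l:prof}, the $\xi$-derivatives of $W_\xi$ of each order are uniformly bounded, and the Gram matrix of $\partial_\xi W_\xi$ is uniformly positive. So the implicit function theorem applies to $\langle u-W_\xi,\partial_\xi W_\xi\rangle=0$ with constants independent of $\tau$. Every $u$ in a ball of fixed small radius around $W$ can therefore be written as
\begin{equation}\label{eq:coord}
u=W_\xi+v,\qquad v\in\cN_\xi,\qquad|\xi|+\|v\|\simeq\|u-W\|,
\end{equation}
with $\xi$ and $v$ depending smoothly on $u$.

\subsection{Location and degree of blowing-up solutions}

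At a critical point of $K$ we have $\nabla^2f=\nabla^2K/K$. For $\emptyset\neq I\subseteq\{1,\dots,l\}$ we can thus define
\begin{equation}\label{eq:WI}
W_I=\sum_{i\in I}\Big(\frac{\la_i^{\nu\tau}}{K(x_i)}\Big)^{\frac1{p-1}}\ph_{x_i,\la_i},\qquad\text{where}\quad c_1\tau\la_i^2=-c_2\Delta f(x_i).
\end{equation}
These sums are admissible, with $\beta_i=0$. By Lemma \ref{l:prof} their mutual distances stay bounded away from zero as $\tau\to0$, and
\begin{equation}\label{eq:EI}
\|W_I\|^2\longrightarrow E_I:=S\sum_{i\in I}K(x_i)^{-\nu},\qquad S=(U,U).
\end{equation}
Set $\sigma_i=(-1)^{n-m_i}$. The next statement takes the place of the results of \cite{MM1} and \cite{MM2}.

\begin{theorem}\label{t:bub}
\begin{enumerate}[label=(\alph*)]
\item Let $u$ be a sequence of non-zero solutions of \eqref{eq:sub}, with $\tau\searrow0$ and $u\rightharpoonup0$ in $H$. Then, along a subsequence, $\|u-W_I\|\to0$ for some $I$.
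\item For every sufficiently small $\delta>0$, and then for all sufficiently small $\tau>0$,
\[
\deg(F,B_\delta(W_I),0)=\prod_{i\in I}(-\sigma_i).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
\textbf{Step 1: extracting bubbles.} Suppose we have an admissible sum $W$ of $q\geq0$ bubbles, with $\beta_i=0$, such that $u-W$ has zero profile at each $(a_i,\la_i)$. If $\|u-W\|_{2^*}\not\to0$, then by Lemma \ref{l:prof} the sequence $u-W$ has a profile $V\neq0$ at some $(a_{q+1},\la_{q+1})$. We must have $\e_{i,q+1}\to0$ for $i\leq q$. Otherwise the two rescalings would differ in the limit by a similarity of $\R^n$, and $V$ would vanish.

Hence $V$ is also the profile of $u$. Rescaling \eqref{eq:sub} gives
\[
-\Delta V=\kappa V^{p_0},\qquad V\geq0,\qquad\kappa=\lim K(a_{q+1})\la_{q+1}^{-\nu\tau}\in[0,K_{\max}].
\]
As $D$ contains no non-zero harmonic function, $\kappa>0$, which means that $\la_{q+1}^\tau$ is bounded. By \ref{f:cgs}, after a fixed translation and dilation of the rescaled variable we have $V=\kappa^{-\nu/2}U$. Choosing $\alpha_{q+1}$ so that $\beta_{q+1}=0$, we recover our assumption with $q+1$ bubbles.

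Each profile found in this way has $(V,V)\geq SK_{\max}^{-\nu}$. By Lemma \ref{l:prof} the process must stop. At that stage
\[
\|u-W\|^2=\int(Ku^p-LW)(u-W)\leq C\|u-W\|_{2^*}\to0,
\]
and $q\geq1$ because $\|u\|\geq c$. By \eqref{eq:coord} we may replace $W$ by an admissible sum for which, in addition, $u-W\in\cN$. Proposition \ref{p:bal} now applies, and the left-hand sides of \eqref{eq:la} and \eqref{eq:a} are zero.

\medskip
\noindent\textbf{Step 2: locating them.} Order the bubbles so that $\la_1\leq\dots\leq\la_q$. By \eqref{eq:la} and the sign of $e_{ij}^0$,
\[
\tau+\sum_{j<i}\e_{ij}\leq\frac C{\la_i^2}+C\sum_{j>i}\e_{ij}+o(\omega).
\]
By induction from $i=q$ down to $i=1$, the last sum is at most $C\la_i^{-2}+o(\omega)$. Using also \eqref{eq:a}, we obtain
\begin{equation}\label{eq:key}
\tau+\sum_{j\neq i}\e_{ij}+\frac{|\nabla K(a_i)|}{\la_i}\leq\frac C{\la_i^2}+o(\omega)\qquad\text{for every }i.
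\end{equation}
Summing over $i$ shows that $\omega\simeq\la_1^{-2}$.

Call $i$ \emph{slow} if $\la_i\simeq\la_1$, and \emph{fast} if $\la_i/\la_1\to\infty$. Along a subsequence every index is of one of these types. For slow $i$, \eqref{eq:key} gives $|\nabla K(a_i)|\leq C/\la_1$. Since $K$ is Morse, $a_i$ lies within distance $C/\la_1$ of a critical point $\bar a_i$. Two slow indices $i\neq j$ have $\bar a_i\neq\bar a_j$, because $\e_{ij}\to0$. For them $\e_{ij}=O(\la_1^{2-n})=o(\omega)$, as $n\geq5$. If $i$ or $j$ is fast, then $\e_{ij}=o(\omega)$ by \eqref{eq:key}.

So all interactions are negligible, and for slow $i$ equations \eqref{eq:la} and \eqref{eq:a} become
\begin{equation}\label{eq:lim}
c_1\tau\la_i^2\to-c_2\Delta f(\bar a_i),\qquad\la_i\,d(a_i,\bar a_i)\to0 .
\end{equation}
By \eqref{eq:nd} the first limit is not zero. Hence $\Delta K(\bar a_i)<0$ and $\tau\simeq\omega$. A fast index would give $\tau=o(\omega)$ in \eqref{eq:key}, so there is none. Finally \eqref{eq:lim} and Lemma \ref{l:est} (i) show that $\|W-W_I\|\to0$, where $I$ labels the points $\bar a_1,\dots,\bar a_q$.
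\end{proof}

\begin{proof}[Proof of (b)]
We use the coordinates \eqref{eq:coord} around $W_I$, with $\delta$ so small that $|\xi|\leq1$ and $\|v\|\leq\delta_0$ on the closed ball. For $W_\xi$ we have $\omega\simeq\tau$ and $\e_{ij}=O(\tau^\nu)=o(\tau)$. By \eqref{eq:WI}, the right-hand sides of \eqref{eq:la} and \eqref{eq:a} therefore form a vector $\tau(\Phi(\xi)+o(1))$, where
\[
\Phi(\xi)=\Big(\gamma_i(1-e^{-2s_i}),\;-\gamma_i'e^{-s_i}\nabla^2K(x_i)z_i\Big)_{i\in I}
\]
for some constants $\gamma_i,\gamma_i'>0$. The map $\Phi$ vanishes only at $\xi=0$, and $\det\Phi'(0)$ has the sign $\prod_{i\in I}\sigma_i$.

Let $Y(\xi)$ be the element of $\cT_\xi$ whose scalar products with the $Z_i^k$ are the components of $\Phi(\xi)$. Our model is
\[
F_0(u)=Y(\xi)+\cR_\xi v .
\]
The map $F_0(u)-u=Y(\xi)-W_\xi+(\cR_\xi-\mathrm{Id})v$ is compact, because $\cR_\xi-\mathrm{Id}$ has finite rank and depends continuously on $\xi$. The only zero of $F_0$ is $W_I$. The derivative there preserves $\cN_0$ and $\cT_0$. On $\cN_0$ it equals $\cR_0$. On $\cT_0$ it has, in the basis $Z_i^k$, the matrix $\Gamma^{-1}\Phi'(0)\operatorname{diag}(\alpha_i^{-1})$, where $\Gamma$ is the Gram matrix of this basis. Hence
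\[
\deg(F_0,B_\delta(W_I),0)=(-1)^{|I|}\prod_{i\in I}\sigma_i .
\]

It remains to show that for small $\tau$ the maps $(1-\vartheta)F+\vartheta F_0$, $\vartheta\in[0,1]$, have no zero on $\partial B_\delta(W_I)$. Suppose that $u=W_\xi+v$ are such zeros along a sequence $\tau\to0$. Pairing with $\cR_\xi v$ gives
\[
(1-\vartheta)\langle F(u),\cR_\xi v\rangle+\vartheta\|v\|^2=0 .
\]
So $\langle F(u),\cR_\xi v\rangle\leq0$; for $\vartheta=1$ this holds because $v=0$. By Proposition \ref{p:bal} we get $v\to0$, and pairing with the $Z_i^k$ gives
\[
\big((1-\vartheta)\tau+\vartheta\big)\Phi(\xi)=(1-\vartheta)\,o(\tau).
\]
Thus $\Phi(\xi)\to0$, and so $\xi\to0$. This contradicts $\|u-W_I\|=\delta$.
\end{proof}

\section{Existence results}\label{s:ex}

We now compute the total degree of the solutions below an energy gap, and compare it with Theorem \ref{t:bub}.

\subsection{Pinching and topology of sublevels}

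Fix a small $\tau>0$. For $\theta$ in the unit sphere $X$ of $H$ let
\[
Q(\theta)=\int K\theta_+^{p+1},\qquad\text{and}\qquad T\theta=\frac{G(\theta)}{\|G(\theta)\|}\quad\text{if }Q(\theta)>0 .
\]
The sets $\{Q>c\}\subseteq X$ are the sublevels of the usual subcritical Sobolev quotient. The fixed points of $T$ are the functions $\theta=u/\|u\|$ with $u$ a non-zero solution of \eqref{eq:sub}, and for them $Q(\theta)=\|u\|^{1-p}$. Since $\|G(\theta)\|\geq\langle G(\theta),\theta\rangle=Q(\theta)$, the map $T$ is compact on $\{Q\geq c\}$ for every $c>0$. These remarks and the next lemma hold for constant $K$ as well.

\begin{lemma}\label{l:T}
We have $Q(T\theta)\geq(1+\|T\theta-\theta\|^2)Q(\theta)$, and for $c>0$ the map $T$ is homotopic to the identity within $\{Q>c\}$. If $T$ has no fixed point in $\{c\leq Q\leq c'\}$, then $Q\circ T\geq(1+\eta)Q$ on this set for some $\eta>0$, and an iterate of $T$ maps $\{Q>c\}$ into $\{Q>c'\}$.
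\end{lemma}

\begin{proof}
The functional $Q$ is convex on $H$, so
\[
Q(\theta')\geq Q(\theta)+(p+1)\langle G(\theta),\theta'-\theta\rangle .
\]
For $\theta'=T\theta$ the scalar product is $\frac12\|G(\theta)\|\,\|T\theta-\theta\|^2$, which gives the inequality. The scalar product is also non-negative when $\theta'$ is a normalized convex combination of $\theta$ and $T\theta$, which gives the homotopy. Finally, by compactness of $T$, the quantity $\|T\theta-\theta\|$ is bounded away from zero on $\{c\leq Q\leq c'\}$ if this set contains no fixed point.
\end{proof}

\begin{proposition}\label{p:deg}
Let $\underline A>0$ and $\overline A=(K_{\max}/K_{\min})^{\frac2{p-1}}\underline A$. Suppose that \eqref{eq:sub} has no solution with $\underline A\leq\|u\|^2\leq\overline A$, and that the set $\mathcal S$ of solutions with $0<\|u\|^2<\underline A$ is not empty. Then the degree of $F$ on a small neighbourhood of $\mathcal S$ is $-1$.
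\end{proposition}

\begin{proof}
Let $c_+=\underline A^{(1-p)/2}$ and $c_-=\overline A^{(1-p)/2}=c_+K_{\min}/K_{\max}<c_+$. Define $\bar Q$ and $\bar T$ like $Q$ and $T$, with the constant $K_{\max}$ in place of $K$. Then
\[
\{Q>c_+\}\subseteq\Omega_0:=\{\bar Q>c_+\}\subseteq\Omega:=\{Q>c_-\}.
\]

By \ref{f:bvv} the only fixed point of $\bar T$ is the positive constant $\theta_0\in X$. By Lemma \ref{l:T}, a maximizing sequence for $\bar Q$ satisfies $\|\bar T\theta-\theta\|\to0$, and so converges to $\theta_0$. The open set $\Omega_0$ is non-empty because $\mathcal S$ is. It thus contains a small spherical cap centred at $\theta_0$, and the cap contains $\{\bar Q>c'\}$ for some $c'\in(c_+,\bar Q(\theta_0))$. By Lemma \ref{l:T} the identity of $\Omega_0$ is homotopic to an iterate of $\bar T$ with values in the cap. So $\Omega_0$ is contractible. In the same way the identity of $\Omega$ is homotopic to an iterate of $T$ with values in $\{Q>c_+\}\subseteq\Omega_0$. So $\Omega$ is contractible too.

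On $\Omega$ we have $Q\circ T\geq\min\{(1+\eta)c_-,c_+\}>c_-$. Hence $T(\Omega)$ lies in a compact subset of $\Omega$. Composing $T$ with a contraction of $\Omega$ gives a compact homotopy to a constant map, so $T$ has index $1$ on $\Omega$.

In the polar coordinates $u=e^s\theta$ of $H\setminus\{0\}$ the map $G$ reads
\[
(\theta,s)\longmapsto\big(T\theta,\;ps+\log\|G(\theta)\|\big),
\]
and its fixed point set in $\Omega\times\R$ is $\mathcal S$. The logarithm is bounded on $\Omega$. So on $\Omega\times(-s_0,s_0)$, with $s_0$ large, we may deform it linearly to zero without changing the index. The resulting product map has index $1\cdot\operatorname{sign}(1-p)=-1$.
\end{proof}

\subsection{Pinching and degree counting}

Let $\rho=(K_{\max}/K_{\min})^\nu$. With $E_I$ as in \eqref{eq:EI} and $\min\emptyset=\infty$, consider the gap condition
\begin{equation}\label{eq:G}\tag{$G_m$}
\rho\max_{|I|\leq m}E_I<\min_{|I|>m}E_I .
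\end{equation}
Note that $l\geq1$, since by \eqref{eq:nd} the maximum points of $K$ are among the $x_i$.

\begin{proposition}\label{p:count}
If \eqref{eq:crit} has no solution and \eqref{eq:G} holds for some $m\geq1$, then
\begin{equation}\label{eq:count}
\sum_{1\leq|I|\leq m}\;\prod_{i\in I}(-\sigma_i)=-1 .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\underline A>\max_{|I|\leq m}E_I$ with $\rho\underline A<\min_{|I|>m}E_I$. Then $\overline A\to\rho\underline A$ as $\tau\to0$. Fix $\delta$ as in Theorem \ref{t:bub} (b), so small that for small $\tau$ the balls $B_\delta(W_I)$ with $|I|\leq m$ are disjoint and lie in $\{0<\|u\|^2<\underline A\}$.

Consider non-zero solutions of \eqref{eq:sub} with $\|u\|^2\leq\overline A$ and $\tau\to0$. Any weak limit solves \eqref{eq:sub} with $\tau=0$, and so vanishes by assumption. By Theorem \ref{t:bub} (a), a subsequence satisfies $\|u-W_I\|\to0$. Here $E_I\leq\rho\underline A$, whence $|I|\leq m$.

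For small $\tau$, therefore, all non-zero solutions with $\|u\|^2\leq\overline A$ lie in the above balls. Each ball contains a solution, since its degree is not zero. So Proposition \ref{p:deg} applies, and \eqref{eq:count} follows from Theorem \ref{t:bub} (b) and the additivity of the degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Condition \eqref{eq:P} says that $m\rho^2\leq m+1$. Moreover $K(x_i)>K_{\min}$, because $\Delta K(x_i)<0$. Hence \eqref{eq:P} implies \eqref{eq:G}:
\[
\rho\max_{|I|\leq m}E_I<\rho mSK_{\min}^{-\nu}=m\rho^2SK_{\max}^{-\nu}\leq(m+1)SK_{\max}^{-\nu}\leq\min_{|I|>m}E_I .
\]

Assume that \eqref{eq:crit} has no solution. In both cases $(P_1)$ holds, and \eqref{eq:count} with $m=1$ gives $\sum_i\sigma_i=1$. In case (i) this contradicts \eqref{eq:index}. In case (ii) we may also take $m=2$, and subtracting the two identities gives $\sum_{i<j}\sigma_i\sigma_j=0$. Then
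\[
l=\sum_i\sigma_i^2=\Big(\sum_i\sigma_i\Big)^2-2\sum_{i<j}\sigma_i\sigma_j=1,
\]
contrary to $l\geq2$.
\end{proof}

\begin{remark}\label{r:refined}
We used only $(G_1)$ in case (i), and $(G_1)$, $(G_2)$ in case (ii). For $l\geq3$ condition $(G_2)$ implies $(G_1)$. Indeed, given $i$ and a set $J$ with $|J|=2$, pick $i'\neq i$ and $j\notin J$. Then
\[
\rho(E_{\{i\}}+E_{\{i'\}})<E_J+E_{\{j\}}\leq E_J+\rho E_{\{i'\}} .
\]
The conditions $(\tilde P_m)$ of \cite{MM}, defined for $m<l$, imply $(G_m)$. So Theorem 4 of \cite{MM} follows as well.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:est}]
(i) The function $h=\sin^2(\varrho(d(a,x))/2)$ is smooth on $M\times M$, with $h\simeq r^2$ and $|\nabla h|\leq Cr$. Also $\la/t\geq c$. So when we differentiate $\ph$ repeatedly, each $\la\partial_\la$ preserves the current bound, and each derivative in $a$ or $x$ multiplies it by at most $C\la/t$. Since $\int\la^2t^{-2}\ph^2\leq C$, this proves the claims on derivatives.

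It also proves the two equations for $r\geq r_0$, where every term is $O(\la^{-\nu})$ and $r\ph\simeq\la^{-\nu}$. For $r<r_0$, the functions $\ph$ and $Z^k$ are given in normal coordinates $x$ at $a$ by the same formulas as on the unit sphere, because $\partial_{a^k}r=-x^k/r$. On the sphere they solve both equations without error, by stereographic projection. The two metrics are Euclidean up to $O(r^2)$ in these coordinates, so their Laplacians differ by $O(r^2)\partial^2+O(r)\partial$. This gives the error $O(\ph)$ for $Z^k$. For the radial function $\ph$ we use $\mathrm{Ric}=(n-1)g_0$, which gives $\sqrt{\det g_0}=1-\frac{n-1}6r^2+O(r^3)$ and
\[
\Delta r=(n-1)\cot r+O(r^2).
\]
The error is then $O(r^2|\nabla\ph|)=O(r\ph)$.

\medskip\noindent
(ii) Since $n\geq5$ we have $\nu+\frac54\leq2\nu$. Hence
\[
\ph_i\leq C\la_i^\nu(\la_ir_i)^{-\nu-\frac54}=C\la_i^{-\frac54}r_i^{-\nu-\frac54}.
\]
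The function $r_i^{-\nu-5/4}$ is bounded in $L^{2_*}$, because $\nu+\frac54<\frac{n+2}2$. Moreover
\[
r_i^{-\nu-\frac14}r_j^{-\nu-\frac54}\leq r_i^{\frac12-n}+r_j^{\frac12-n}
\]
is bounded in $L^1$. Both estimates follow.

\medskip\noindent
(iii) Put $\ell=\la_j^{-1}+d(a_i,a_j)$. For every $R>0$,
\begin{equation}\label{eq:avg}
\int_{B_R(a_i)}(\la_j^{-1}+r_j)^{-2\nu b}\leq CR^n(R+\ell)^{-2\nu b}.
\end{equation}
Indeed, if $\ell\geq2R$, then $\la_j^{-1}+r_j\geq\ell/2$ on the ball. If $\ell<2R$, the ball lies in $B_{3R}(a_j)$, and we integrate $r_j^{-2\nu b}$ there, using $2\nu b<n$. Now
\[
t_i^s\ph_i^{2^*-b}\ph_j^b\simeq(\la_i\la_j)^{-\nu b}\,\la_i^n\,t_i^{s+2\nu b-2n}\,(\la_j^{-1}+r_j)^{-2\nu b}.
\]
By \eqref{eq:avg} with $R=2^{k+1}/\la_i$, the integral of this function over $\{2^k\leq t_i<2^{k+1}\}$ is at most $C2^{k(s+2\nu b-n)}\e_{ij}^b$. The sum over $k\geq0$ converges, since $s+2\nu b<n$.
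\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. Ahmedou, M. Ben Ayed, \emph{The Nirenberg problem on high dimensional half spheres: the effect of pinching conditions}, arXiv:2012.12973.

\bibitem{ABE} M. Ahmedou, M. Ben Ayed, K. El Mehdi, \emph{On the Nirenberg problem on spheres: arbitrarily many solutions in a perturbative setting}, arXiv:2407.18622.

\bibitem{Ba} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. 182, Longman, 1989.

\bibitem{Ba2} A. Bahri, \emph{An invariant for Yamabe-type flows with applications to scalar-curvature problems in high dimension}, Duke Math. J. 81 (1996), 323--466.

\bibitem{BC} A. Bahri, J.-M. Coron, \emph{The scalar-curvature problem on the standard three-dimensional sphere}, J. Funct. Anal. 95 (1991), 106--172.

\bibitem{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

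\bibitem{BVV} M.-F. Bidaut-V\'eron, L. V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. 106 (1991), 489--539.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CY} S.-Y. A. Chang, P. Yang, \emph{A perturbation result in prescribing scalar curvature on $S^n$}, Duke Math. J. 64 (1991), 27--69.

\bibitem{CX} X. Chen, X. Xu, \emph{The scalar curvature flow on $S^n$ -- perturbation theorem revisited}, Invent. Math. 187 (2012), 395--506.

\bibitem{Er} G. Ercole, \emph{Solving an abstract nonlinear eigenvalue problem by the inverse iteration method}, arXiv:1708.00116.

\bibitem{Ge} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.

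\bibitem{Gr} A. Granas, \emph{The Leray--Schauder index and the fixed point theory for arbitrary ANRs}, Bull. Soc. Math. France 100 (1972), 209--228.

\bibitem{HB} M. Hein, T. B\"uhler, \emph{An inverse power method for nonlinear eigenproblems with applications in 1-spectral clustering and sparse PCA}, arXiv:1012.0774.

\bibitem{KW} J. Kazdan, F. Warner, \emph{Scalar curvature and conformal deformation of Riemannian structure}, J. Differential Geom. 10 (1975), 113--134.

\bibitem{Li} Y. Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems, Part II: existence and compactness}, Comm. Pure Appl. Math. 49 (1996), 541--597.

\bibitem{MM1} A. Malchiodi, M. Mayer, \emph{Prescribing Morse scalar curvatures: blow-up analysis}, arXiv:1812.09457.

\bibitem{MM2} A. Malchiodi, M. Mayer, \emph{Prescribing Morse scalar curvatures: subcritical blowing-up solutions}, arXiv:1812.09461.

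\bibitem{MM} A. Malchiodi, M. Mayer, \emph{Prescribing Morse scalar curvatures: pinching and Morse theory}, arXiv:1909.03190.

\bibitem{May} M. Mayer, \emph{Prescribing Morse scalar curvatures: incompatibility of non existence}, arXiv:2106.09294.

\bibitem{SZ} R. Schoen, D. Zhang, \emph{Prescribed scalar curvature on the $n$-sphere}, Calc. Var. Partial Differential Equations 4 (1996), 1--25.

\bibitem{So} S. Solimini, \emph{A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995), 319--337.

\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984), 511--517.

\bibitem{Tr} N. Trudinger, \emph{Remarks concerning the conformal deformation of Riemannian structures on compact manifolds}, Ann. Scuola Norm. Sup. Pisa 22 (1968), 265--274.

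\end{thebibliography}

\end{document}
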